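\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem{THM}[subsection]{Theorem}
{\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title{Detectability without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
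An equivalence relation on a vector space is detectable if its classes correspond to the maximal ideals of the ring of invariant polynomials. We prove that a Lagrangian equivalence relation with finitely many components is detectable if and only if the invariants separate its classes. It suffices to check separation up to finite ambiguity on an explicit exceptional locus, and the full Nullstellensatz then follows. In particular, all such relations in dimension at most five are detectable. This fails in dimension six. We also construct a semiregular relation that is not detectable, so a theorem of Gorelik, Hinich and Serganova needs a correction, which our criterion provides.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a finite-dimensional Kac--Moody Lie superalgebra with a Cartan subalgebra $\fh$. The center of $U\fg$ is isomorphic to the ring of polynomials on $\fh^*$ that are constant on the classes of a certain equivalence relation. This relation is generated by the Weyl group and by the shifts $v\mapsto v+c\alpha$, where $\alpha$ is an isotropic root orthogonal to $v$. The ring is usually not Noetherian, and it is not obvious that its maximal ideals correspond to the classes.

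Gorelik, Hinich and Serganova~\cite{GHS} observed that the relation is a finite union of Lagrangian subspaces of $\fh^*\times\fh^*$. We study the maximal ideals for an arbitrary equivalence relation of this kind.

\subsection{Generalities}
Let $R$ be an equivalence relation on a finite-dimensional complex vector space $V$. We write $A=\C[V]^R$ for the ring of \emph{invariants}, that is, of polynomials constant on the classes. A subset of $V$ is \emph{stable} if it is a union of classes. The \emph{level set} of $v\in V$ consists of all $v'$ such that $f(v')=f(v)$ for every $f\in A$.

\begin{dfn}[\cite{GHS}]
The relation $R$ is \emph{saturated} if every level set is a single class. It is \emph{detectable} if the zero set of every maximal ideal of $A$ is a single class.
\end{dfn}

Thus detectability has two parts: the invariants separate the classes, and every maximal ideal has a zero.

\subsection{}
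For Lie superalgebras both parts are known.

\begin{thm}[I.~Musson, \cite{M1}]
The above relation on $\fh^*$ is detectable. Moreover, the radical ideals of $A$ correspond bijectively to the closed stable subsets of $\fh^*$.
\end{thm}

The main theorem of \cite{GHS}, Theorem~2.10, asserts that every \emph{semiregular} Lagrangian equivalence relation is detectable; the definitions are recalled in~\ref{ss:components}. Musson~\cite{M2} asked whether $V\to\Spec A$ is a geometric quotient for these relations.

\subsection{}
Our main result, Theorem~\ref{thm:main}, applies to all Lagrangian equivalence relations with finitely many components. It says that the first part of detectability implies the second, and also the full Nullstellensatz. Separation itself is automatic outside an \emph{exceptional locus} $\Sigma$, which is read off from a finite poset of isotropic subspaces. On $\Sigma$ it is enough to separate the classes up to finite ambiguity.

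As a consequence, $R$ is always detectable if $\dim V\le5$, or if all its components have atypicality at most one. It is also detectable if it is generated by such components and no reduction has three coplanar special lines. None of these statements asks for a transitive Weyl group or for a product decomposition.

One would like to drop all hypotheses. This is impossible, and the examples in Section~\ref{s:examples} show where the limits are.
\begin{itemize}
\item[1.] In dimension $6$ there is a relation with ten components that is not detectable.
\item[2.] In dimension $8$ there is a \emph{semiregular} relation that is not detectable. So \cite[Theorem~2.10]{GHS} is not correct as stated.
\item[3.] With infinitely many components, saturation does not imply detectability.
\end{itemize}
The application to Lie superalgebras survives, see~\ref{ss:roots}. Musson's question gets the following answer: the quotient is geometric exactly when $R$ is saturated.

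\subsection{}\label{ss:lines}
The source of the difficulty can be seen in the plane. Consider the function on the three lines $xy(x-y)=0$ that is zero on the axes and equals $x$ on the diagonal. It is polynomial on each line. It is not regular on the union, since a polynomial vanishing on both axes vanishes to second order at the origin.

This contradicts \cite[Lemma~3.3.1]{GHS}, on which the proof of \cite[Theorem~2.10]{GHS} relies. The locus $\Sigma$ contains all points where such a failure of gluing can occur.

\subsection{}
Induction on strata is used in both \cite{M1} and \cite{GHS}, and Section~\ref{s:extension} is a version of it that keeps track of the order of vanishing along $\Sigma$. It says nothing about $\Sigma$ itself, and there we argue differently. Given invariants with finite fibers on $V/R$, we produce new invariants by lifting functions along \'etale covers. The corrections needed on the larger strata are organized by an induction over finite diagrams of algebras.

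The correction step is a variant of the conductor squares of Ferrand~\cite{F}. The closest result of this type known to us is \cite[Lemma~17]{K}, where $V$ is assumed finite over the base, so that all classes are finite. Examples in which first order gluing conditions force invariants to be constant appear, for relations that are not Lagrangian, in \cite[Section~2]{K}.

\section{Lagrangian relations}

\subsection{Components}\label{ss:components}
From now on $V$ carries a nondegenerate symmetric form $\langle\cdot|\cdot\rangle$, and $q(v)=\langle v|v\rangle$. We recall the linear algebra of \cite[2.1--2.5]{GHS}, indexing everything by isotropic subspaces instead of their orthogonal complements. For an isotropic subspace $I$ put
$$
V_I=I^\perp/I,\qquad E_I=\{(v,v')\in I^\perp\times I^\perp\mid v-v'\in I\}.
$$

A \emph{linear Lagrangian relation} is a subspace $L\subset V\times V$ of dimension $\dim V$ such that $q(v)=q(v')$ for $(v,v')\in L$. The graph $\Gamma_w$ of an isometry $w$ is an example, and so is $E_I$. The two projections of $L$ have the form $I^\perp$ and $J^\perp$ with $I,J$ isotropic, and $L$ is the preimage of the graph of an isometry $V_I\to V_J$. We say that $L$ \emph{goes from $I$ to $J$}. The number $a(L)=\dim I=\dim J$ is its \emph{atypicality}.

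The composition $L'L$ (first $L$, then $L'$) of linear Lagrangian relations is again one, and $a(L'L)\le a(L')+a(L)$. One has $L^{-1}L=E_I$. It is immediate that
\begin{equation}\label{eq:sum}
E_IE_J=E_{I+J}\quad\text{if }I\perp J.
\end{equation}

A \emph{Lagrangian equivalence relation} is an equivalence relation $R$ that is a union of linear Lagrangian relations, its \emph{components}. \textbf{Except in~\ref{ss:infinite}, the number of components is assumed finite.} The components then form a monoid closed under $L\mapsto L^{-1}$. Note that $q\in A$.

An isotropic subspace $I$ is \emph{special} if $E_I\subset R$. If a component goes from $I$ to $J$, then $I$ and $J$ are special, and we call them \emph{conjugate}. The components going from $I$ to $I$ form a finite group $W_I$ of isometries of $V_I$; the Weyl group is $W=W_0$. The relation induced on $V_I$ is the \emph{reduction} $R_I$. It is Lagrangian, and its special subspaces are the $K/I$ with $K\supset I$ special.

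The relation $R$ is \emph{$1$-regular} if every nonzero special subspace contains a special line, and any two special lines lie in one $W$-orbit. It is \emph{semiregular} if every reduction is an orthogonal product of $1$-regular relations.

\subsection{Strata}
For a special $I$ let $\Delta_I\subset V_I$ be the union of the subspaces $K^\perp/I$, where $K\supsetneq I$ is special. A vector $v$ is \emph{$I$-typical} if $v\in I^\perp$ and its image is outside $\Delta_I$. This means that $I$ is maximal among the special subspaces orthogonal to $v$.

\begin{lem}\label{lem:strata}
\begin{itemize}
\item[1.] A component going from $I$ to $I'$ carries $\Delta_I$ onto $\Delta_{I'}$.
\item[2.] Let $v$ be $I$-typical, let $v'$ be $I'$-typical, and let $(v,v')\in R$. Then $(v,v')$ lies in a component going from $I$ to $I'$.
\end{itemize}
\end{lem}
\begin{proof}
Let $L$ go from $I$ to $I'$ and let $K\supsetneq I$ be special. Then $LE_K$ goes from $K$ to some special $K'\supsetneq I'$, and $L$ carries $K^\perp$ to $K'^\perp$. The same applies to $L^{-1}$, which proves~1.

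For 2, let $L$ be a component containing $(v,v')$. The component $E_{I'}LE_I$ also contains $(v,v')$, and it goes from some $K\supset I$ to some $K'\supset I'$. By maximality $K=I$ and $K'=I'$.
\end{proof}

Thus the number $a(v)=\dim I$, for $v$ an $I$-typical vector, is well defined and constant on classes. The set $V^k=\{v\mid a(v)\ge k\}$ is the union of the $I^\perp$ with $I$ special and $\dim I\ge k$.

Fix a set $\cI$ of representatives of the conjugacy classes of special subspaces. Let $U_I$ be the affine variety $V_I/W_I$ and let $U_I^\circ$ be the complement of the image of $\Delta_I$. We write $X$ for the set $V/R$ and $\pi$ for each of the maps $V\to X$ and $U_I\to X$. By Lemma~\ref{lem:strata}, $\pi$ gives an identification
$$
X=\bigsqcup_{I\in\cI}U_I^\circ .
$$
Every invariant defines a regular function on each $U_I$. If $Y\subset V$ is closed and stable, for instance a class, then the preimage of $\pi(Y)$ in $U_I$ is closed.

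\begin{lem}\label{lem:lift}
\begin{itemize}
\item[1.] Let $G$ be an irreducible variety and $\psi:G\to V$ a morphism. There are $I\in\cI$ and a morphism $\bar\psi:G\to U_I$ such that $\pi\bar\psi=\pi\psi$ and $\bar\psi(G)$ meets $U_I^\circ$.
\item[2.] Let $Z\subset U_I$ be closed and irreducible. There are a closed irreducible $G\subset V$ and a finite surjective morphism $G\to Z$ commuting with $\pi$.
\end{itemize}
\end{lem}
\begin{proof}
For 1, choose a maximal special $K$ with $\psi(G)\subset K^\perp$. As $G$ is irreducible, its image in $V_K$ is not contained in $\Delta_K$. Now apply a component going from $K$ to an element of $\cI$. For 2, embed $V_I$ into $I^\perp$ by a linear splitting and take an irreducible component of the preimage of $Z$.
\end{proof}

\subsection{The exceptional locus}

\begin{dfn}\label{dfn:exc}
A special subspace $I$ is \emph{exceptional} if there is a special $J\subset I$ such that one of the following holds.
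\begin{itemize}
\item[(a)] $\dim I/J\ge2$, and no special subspace lies strictly between $J$ and $I$.
\item[(b)] $\dim I/J=2$, and at least three special subspaces lie strictly between $J$ and $I$.
\end{itemize}
The \emph{exceptional locus} $\Sigma\subset V$ is the union of the classes that meet $I^\perp$ for some exceptional $I$.
\end{dfn}

The set $\Sigma$ is stable. It is also closed, being a finite union of vector subspaces. For a subset $Y$ of $V$ or of $U_I$, let $\ii(Y)\subset A$ be the ideal of invariants vanishing on $Y$. We can now state the main result.

\begin{THM}\label{thm:main}
Let $R$ be a Lagrangian equivalence relation with finitely many components. The following conditions are equivalent.
\begin{itemize}
\item[1.] $R$ is detectable.
\item[2.] $R$ is saturated.
\item[3.] Every level set contains only finitely many of the classes lying in $\Sigma$.
\item[4.] Taking zero sets and $Y\mapsto\ii(Y)$ are mutually inverse bijections between the radical ideals of $\C[V]^R$ and the closed stable subsets of $V$.
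\end{itemize}
\end{THM}

Conditions 1 and 4 together say that $V\to\Spec A$ is a geometric quotient in the sense of~\cite{M2}; the remaining axiom, on the structure sheaf, is shown there to be automatic.

\subsection{Proof of Theorem~\ref{thm:main}}
We deduce the theorem from two propositions, which are proved in Sections~\ref{s:extension} and~\ref{s:diagrams}.

\begin{prp}\label{prp:outside}
Every class outside $\Sigma$ is a level set. If $\Sigma$ is empty, the restriction map $\C[V]^R\to\C[V_I]^{R_I}$ is surjective for every special $I$.
\end{prp}

\begin{prp}\label{prp:conductor}
Assume that every level set is a finite union of classes. Then $R$ is saturated. Moreover, if $I\in\cI$ and $Z\subset U_I$ is a closed irreducible subset meeting $U_I^\circ$, then the image of $A\to\C[Z]$ contains a nonzero ideal of $\C[Z]$.
\end{prp}

\subsubsection{}
The implications $1\Rightarrow2\Rightarrow3$ are clear. So is $4\Rightarrow1$, because the minimal nonempty closed stable sets are the classes. Assume~3. By Proposition~\ref{prp:outside}, a level set is either a single class or a subset of $\Sigma$. Hence Proposition~\ref{prp:conductor} applies. We claim the following.
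\begin{itemize}
\item[$(*)$] If $Y\subset V$ is closed and stable and $\fp\supset\ii(Y)$ is a prime ideal of $A$, then $\fp=\ii(G)$ for a closed irreducible $G\subset Y$.
\end{itemize}

Choose a closed irreducible $G\subset Y$ of minimal dimension with $\ii(G)\subset\fp$. It exists since some irreducible component of $Y$ has this property. Let $Z\subset U_I$ be the closure of the image of $G$ under the map of Lemma~\ref{lem:lift}(1). Then $\ii(Z)=\ii(G)$, $\dim Z\le\dim G$ and $\pi(Z)\subset\pi(Y)$. Let $\fc\ne0$ be an ideal of $\C[Z]$ contained in the image of $A$.

Suppose there is $f\in\fp\setminus\ii(Z)$. Then $f\fc$ is a nonzero ideal of $\C[Z]$ contained in the image of $\fp$. Let $Z_1,\dots,Z_r$ be the irreducible components of its zero set. If $g\in A$ vanishes on all the $Z_i$, then a power of $g|_Z$ lies in $f\fc$, so $g\in\fp$. Therefore $\fp\supset\ii(Z_i)$ for some $i$. By Lemma~\ref{lem:lift}(2), $\ii(Z_i)=\ii(G')$ for a closed irreducible $G'\subset Y$ with $\dim G'<\dim G$. This contradiction proves $(*)$.

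\subsubsection{}
By $(*)$ with $Y=V$, every prime ideal is an intersection of ideals $\ii(v)$, $v\in V$. The same is then true of every radical ideal $\fa$, so $\fa$ is the ideal of its zero set.

Now let $Y$ be closed and stable, and let $v$ be a zero of $\ii(Y)$. By $(*)$, the maximal ideal $\ii(v)$ equals $\ii(G)$ with $G\subset Y$. So $\ii(v)=\ii(y)$ for any $y\in G$. Since $R$ is saturated, $v$ is equivalent to $y$ and lies in $Y$. This proves~4. \qed

\subsection{Sufficient conditions}

\begin{crl}\label{crl:main}
If $\dim V_I\le1$ for every exceptional $I$, then $R$ is detectable. This holds in each of the following cases.
\begin{itemize}
\item[1.] $\dim V\le5$.
\item[2.] All components of $R$ have atypicality at most $1$.
\item[3.] No reduction of $R$ has three special lines in one plane, and $R$ is either semiregular or generated by components of atypicality at most $1$.
\end{itemize}
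\end{crl}
\begin{proof}
Under the hypothesis, $\pi(\Sigma)$ is covered by the $U_K^\circ$ with $\dim V_K\le1$. The invariant $q$ has finite fibers on each of them, so condition~3 of Theorem~\ref{thm:main} holds. Cases 1 and 2 follow because an exceptional subspace has dimension at least~$2$.

In case 3 we have to exclude~\ref{dfn:exc}(a). For semiregular $R$ this follows from the definition, applied to $R_J$. In the other case let $J\subset I$ be special and write $E_I=L_m\cdots L_1$ with $a(L_i)\le1$. The component $L_i\cdots L_1E_J$ goes from some special subspace $K_i$. We get a chain $J=K_0\subset\dots\subset K_m=I$ whose dimension grows by at most one at each step.
\end{proof}

\section{Extension of invariants}\label{s:extension}

In this section we prove Proposition~\ref{prp:outside}.

\subsection{Gluing}
We start with a standard fact.

\begin{lem}\label{lem:hyp}
Let $H_1,\dots,H_r$ be distinct hyperplanes through the origin, no three of which contain a common subspace of codimension $2$. A function $f$ on $\bigcup H_i$ that is polynomial on each $H_i$ is the restriction of a polynomial.
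\end{lem}
\begin{proof}
Let $H_i=\ker\ell_i$. By induction a polynomial $F$ agrees with $f$ on $H_1,\dots,H_{r-1}$. On $H_r$ the difference $f-F$ vanishes on the distinct hyperplanes $H_i\cap H_r$. So it is the restriction of $\ell_1\cdots\ell_{r-1}g$ for a polynomial $g$, and we add this product to $F$.
\end{proof}

Let $J$ be special. Let $\fs_J\subset\C[V_J]$ be the ideal of $(\Sigma\cap J^\perp)/J$, and let $B_J$ be the ring of functions on $\Delta_J$ that are polynomial on each irreducible component. We have inclusions of finitely generated $\C[V_J]$-modules
$$
\C[\Delta_J]\subset B_J\subset\prod_K\C[K^\perp/J],
$$
where $K$ runs over the minimal special subspaces strictly containing $J$.

\begin{lem}\label{lem:support}
One has $\fs_J^eB_J\subset\C[\Delta_J]$ for some $e$.
\end{lem}
\begin{proof}
Let $x\in V_J$ be a point whose class is outside $\Sigma$. We must show that $x$ is not in the support of $B_J/\C[\Delta_J]$.

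No exceptional subspace is orthogonal to $x$. By~\ref{dfn:exc}(a), all components $K^\perp/J$ of $\Delta_J$ through $x$ are hyperplanes. Suppose three of them contain a subspace of codimension $2$. Then the three isotropic lines $K_i/J$ lie in a plane, which must be isotropic. By~(\ref{eq:sum}), $K_1+K_2$ is special. It is exceptional by~\ref{dfn:exc}(b) and orthogonal to $x$, a contradiction.

So, by Lemma~\ref{lem:hyp}, any $f\in B_J$ agrees with a polynomial $F$ on the components through $x$. Choose a polynomial $p$ with $p(x)\ne0$ vanishing on the other components. Then $pf=pF$ on $\Delta_J$.
\end{proof}

\subsection{Passing to the next stratum}
Let $A_k$ be the ring of functions on $V^k$ that are constant on classes and polynomial on $I^\perp$ for every special $I$ with $\dim I\ge k$. Thus $A_0=A$. An element $f\in A_k$ defines polynomials $f_I\in\C[V_I]$ for these $I$. We call $f$ \emph{$N$-flat} if $f_I\in\fs_I^N$ for all of them.

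By Lemma~\ref{lem:strata}, extending $f\in A_{k+1}$ to an element of $A_k$ amounts to the following. For every $J\in\cI$ of dimension $k$, one chooses a $W_J$-invariant polynomial $f_J$ on $V_J$ that agrees with $f$ on $\Delta_J$.

\begin{lem}\label{lem:step}
For every $N$ there is $N'$ such that every $N'$-flat element of $A_{k+1}$ extends to an $N$-flat element of $A_k$.
\end{lem}
\begin{proof}
Fix $J\in\cI$ of dimension $k$. The ideals of $\C[K^\perp/J]$ generated by $\fs_K$ and by $\fs_J$ have the same zeros, so for some $m\ge1$ the $m$-th power of the first lies in the second, for all $K$. By the Artin--Rees lemma there is $c$ such that
$$
B_J\cap\fs_J^{n+c}\prod_K\C[K^\perp/J]\subset\fs_J^nB_J\quad\text{for all }n.
$$
Let $f$ be $N'$-flat with $N'\ge m(N+e+c)$. Then $f|_{\Delta_J}$ lies in $\fs_J^{N+e}B_J\subset\fs_J^N\C[\Delta_J]$. Lift it to $\fs_J^N$ and average the lift over $W_J$. This gives $f_J$.
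\end{proof}

\subsection{Proof of Proposition~\ref{prp:outside}}
Let $v\notin\Sigma$ and let $v'$ be inequivalent to $v$. If $v'\notin\Sigma$, we may assume by symmetry that $a(v')\ge a(v)$. Put $k=a(v)$ and let $u\in U_I^\circ$ be the point with $\pi(u)=\pi(v)$. Choose $g\in\C[U_I]$ with $g(u)=1$ that vanishes outside $U_I^\circ$ and on the preimages of $\pi(\Sigma)$ and $\pi(v')$.

Extend the zero element of $A_{k+1}$ to $A_k$ by taking $f_I=g^N$, and $f_J=0$ for the other $J\in\cI$ of dimension $k$. The result is $N$-flat. For large $N$, repeated use of Lemma~\ref{lem:step} extends it to a $1$-flat $f\in A$. Then $f(v)=1$. Also $f(v')=0$: by flatness if $v'\in\Sigma$, and by construction otherwise. This proves the first assertion.

Now let $\Sigma$ be empty, so that all functions are flat. Regard $g\in\C[V_I]^{R_I}$ as a function on the union $Y$ of the classes meeting $I^\perp$. By descending induction on $k$ we construct $f\in A_k$ that agrees with $g$ on $Y\cap V^k$. Let $J\in\cI$ have dimension $k$. If $J$ is conjugate to a special subspace containing $I$, then $J^\perp\subset Y$ and $g$ is polynomial on $J^\perp$, so we take $f_J=g$. Otherwise $U_J^\circ$ does not meet $\pi(Y)$, and we take $f_J$ from Lemma~\ref{lem:step}. \qed

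\section{Diagrams of algebras}\label{s:diagrams}

In this section we prove Proposition~\ref{prp:conductor}, so every level set is assumed to be a finite union of classes. All points of schemes are closed points.

\subsection{The base}
Since $V\times V$ is Noetherian, finitely many invariants have the same level sets as $A$. Let $P\subset A$ be the subalgebra they generate and let $T=\Spec P$. The map $\phi:X\to T$ has finite fibers, and its composition with $U_I\to X$ is a morphism. For $h\in P$, a subscript $h$ denotes localization at $h$.

\begin{lem}\label{lem:generic}
Let $T'\subset T$ be a closed subvariety, $T_1$ an irreducible component of $T'$, and $h_1\in P$ a function not identically zero on $T_1$. Take the irreducible components of $U_I^\circ\cap\phi^{-1}(T_1)$, $I\in\cI$, that dominate $T_1$, and let $S$ be the disjoint union of their closures in the $U_I$. There is a multiple $h$ of $h_1$ such that
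\begin{itemize}
\item[1.] $T'_h$ is nonempty and contained in $T_1$;
\item[2.] $S_h\to T'_h$ is finite and \'etale;
\item[3.] $\pi$ maps $S_h$ bijectively onto $\phi^{-1}(T'_h)$.
\end{itemize}
\end{lem}
\begin{proof}
As $\phi$ has finite fibers, every component of $S$ is generically finite over $T_1$. It is therefore finite and \'etale over a dense open subset of $T_1$. Next consider the components of $U_I^\circ\cap\phi^{-1}(T_1)$ that do not dominate $T_1$, the points of $S$ outside the $U_I^\circ$, and the pairwise intersections in $U_I$ of the components of $S$. None of these has dense image in $T_1$. We choose $h$ to vanish on these images, on the complement of the open subset above, and on the other components of $T'$.
\end{proof}

\subsection{Admissible algebras}

\begin{dfn}
An \emph{admissible algebra} is a finitely generated $P$-algebra $C$, possibly with nilpotents, together with a map $\pi_C$ over $T$ from the points of $\Spec C$ to $X$ that has the following property. There are a disjoint union $G$ of irreducible affine varieties, a finite surjective morphism $\nu:G\to\Spec C$ and a morphism $\psi:G\to V$ with $\pi_C\nu=\pi\psi$.

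A \emph{morphism} of admissible algebras is a homomorphism of $P$-algebras compatible with the maps to $X$.
\end{dfn}

For example, $\C[V]$ and $\C[R]$ are admissible, and the projections define two morphisms $\C[V]\to\C[R]$. A finite algebra over an admissible algebra, in particular a quotient, is admissible. By Lemma~\ref{lem:lift}(2), so is any finitely generated $P$-algebra whose reduced quotient is $\C[S]$, for $S$ as in Lemma~\ref{lem:generic}.

\begin{lem}\label{lem:dense}
Two admissible maps $\Spec C\to X$ that agree on a dense subset are equal.
\end{lem}
\begin{proof}
Choose a common finite cover $G$, with morphisms $\psi_1,\psi_2:G\to V$ for the two maps. The set where the maps agree is the image of the closed set $(\psi_1,\psi_2)^{-1}(R)$ under a finite morphism. So it is closed.
\end{proof}

A \emph{diagram} is a finite collection of admissible algebras and of morphisms between them, called its arrows. A \emph{section} of a diagram is a family of elements $c_C\in C$ such that $\sigma(c_C)=c_{C'}$ for every arrow $\sigma:C\to C'$. The sections of $\C[V]\rightrightarrows\C[R]$ are the invariants. A diagram \emph{lies over} a closed set $T'\subset T$ if the points of all its algebras map to $T'$.

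\begin{lem}\label{lem:etale}
Let a diagram $\cD$ lie over $T'$, and let $S$ and $h$ be as in Lemma~\ref{lem:generic}. There are an admissible algebra $D$ with reduced quotient $\C[S]$, and homomorphisms of $P$-algebras $\rho_C:D\to C_h$ for $C\in\cD$, such that
\begin{itemize}
\item[1.] the induced map $\Spec C_h\to S$ commutes with the maps to $X$;
\item[2.] $\sigma\rho_C=\rho_{C'}$ for every arrow $\sigma:C\to C'$;
\item[3.] $\rho_C(D)$ is integral over $C$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\fa\subset P$ be a power of the ideal of $T'$ that annihilates all $C\in\cD$. Finite \'etale covers lift to nilpotent thickenings \cite[18.1.2]{EGA}. So there is a finite \'etale $(P/\fa)_h$-algebra $P'$ with reduced quotient $\C[S]_h$. Let $D\subset P'$ be the $P$-subalgebra generated by lifts of finitely many generators of $\C[S]\subset\C[S]_h$. Its reduced quotient is $\C[S]$.

Fix $C\in\cD$ and a cover $G\to\Spec C$ as in the definition. Let $G^+$ be the union of the components of $G$ on which $h$ is not identically zero. By Lemma~\ref{lem:lift}(1), each of them maps to some $U_I$, and a dense open subset maps to points of $U_I^\circ$ over $T'_h$. It therefore maps into a component of $S$. We obtain a morphism
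$$
\chi:G^+\to S
$$
commuting with the maps to $X$. Note that $\chi$ is defined also where $h=0$.

The scheme $Y'=\Spec(C_h\otimes_PP')$ is finite and \'etale over $Y=\Spec C_h$. Its points are the pairs $(x,s)\in Y\times S_h$ with the same image in $T$. Let $\Gamma$ be the set of pairs with $\pi_C(x)=\pi(s)$. By Lemma~\ref{lem:generic}(3), it has exactly one point over each $x$. The preimage of $\Gamma$ in $G_h\times_YY'$ is the graph of $\chi$. This graph is open and closed, being a section of a finite \'etale cover. As $G_h\to Y$ is finite and surjective, $\Gamma$ is open and closed in $Y'$. Hence $\Gamma\to Y$ is finite \'etale of degree one, that is, an isomorphism. Its inverse defines a homomorphism $P'\to C_h$, and $\rho_C$ is the restriction of this homomorphism to $D$.

Property 1 holds by construction. Property 2 follows from it, because two sections of an \'etale cover that agree on points coincide.

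For 3, let $d\in D$. The pullback of $\rho_C(d)$ to $G_h$ extends to the regular function $\chi^*(d)$ on $G^+$. Since $G^+$ is finite over $\Spec C$, there is a monic $Q\in C[t]$ such that $Q(\rho_C(d))$ vanishes at all points of $Y$. This element is nilpotent, so $\rho_C(d)$ is a root of a power of $Q$.
\end{proof}

\subsection{Lifting sections}\label{ss:lifting}
Keep the notation of Lemma~\ref{lem:etale}. Let $\tilde C\subset C_h$ be the subring generated by the images of $C$ and $D$. It is finite over $C$, hence admissible. The locus $h\ne0$ is dense in $\Spec\tilde C$, so $\rho_C:D\to\tilde C$ is a morphism by Lemma~\ref{lem:dense}.

Choose $n\ge1$ such that, for every $C\in\cD$, the set $h^n\tilde C$ lies in the image of $C$, and $h^n$ annihilates the kernel of $C\to C_h$.

\begin{lem}\label{lem:correct}
Let $d\in D$ and $b_C\in C$, $C\in\cD$, satisfy
$$
b_C-\rho_C(d)\in h^{2n}\tilde C,\qquad\sigma(b_C)-b_{C'}\in h^{2n}C'
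$$
for all $C$ and all arrows $\sigma:C\to C'$. Then $\cD$ has a section $(c_C)$ such that $c_C-b_C\in h^nC$ and $c_C=\rho_C(d)$ in $C_h$.
\end{lem}
\begin{proof}
The set $h^{2n}\tilde C$ lies in the image of $h^nC$. So we can choose $c_C\in b_C+h^nC$ with image $\rho_C(d)$. For an arrow $\sigma$ we have $\sigma(c_C)-c_{C'}=h^ny$ with $y\in C'$. This element vanishes in $C'_h$ by Lemma~\ref{lem:etale}(2). Then $y$ vanishes in $C'_h$ too, so $h^ny=0$.
\end{proof}

Now fix a closed irreducible $T_0\subset T$. Let $S_0$ and $h_0$ be given by Lemma~\ref{lem:generic} for $T'=T_1=T_0$ and $h_1=1$.

\begin{lem}\label{lem:sections}
For every diagram $\cD$ there is $M$ with the following property. For every $g\in\C[S_0]$, the diagram has a section $(c_C)$ such that
$$
c_C(x)=(h_0^Mg)(s)
$$
for all points $x\in\Spec C$ and $s\in(S_0)_{h_0}$ with $\pi_C(x)=\pi(s)$.
\end{lem}
\begin{proof}
We use Noetherian induction on a closed set $T'\supset T_0$ over which the diagram lies.

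Let $T'=T_0$. Apply~\ref{ss:lifting} with $S=S_0$ and $h=h_0$, and lift $g$ to $\tilde g\in D$. Lemma~\ref{lem:correct} with $d=h^{2n}\tilde g$ and all $b_C=0$ gives the required section, with $M=2n$.

Let $T'\ne T_0$. Choose a component $T_1$ of $T'$ not contained in $T_0$, and $h_1\in P$ vanishing on $T_0$ but not on $T_1$. Let $h$ be as in Lemma~\ref{lem:generic}, and let $D$, $\tilde C$, $n$ be as in~\ref{ss:lifting}. Add to $\cD$ the algebras $D$ and $\tilde C$ and the arrows
$$
C\longrightarrow\tilde C\longleftarrow D\qquad(C\in\cD),
$$
and then reduce all the algebras modulo $h^{2n}$. The new diagram lies over $T'\cap\{h=0\}$. This set contains $T_0$ and is smaller than $T'$, so the lemma holds for the new diagram with some exponent $M$.

Given $g$, take the corresponding section of the new diagram and lift its entries to elements $b_C\in C$ and $d\in D$. They satisfy the hypotheses of Lemma~\ref{lem:correct}, which gives a section $(c_C)$ of $\cD$. Since $h$ vanishes on $T_0$, the elements $c_C$ and $b_C$ take the same values at all points over $T_0$. So the same $M$ works for $\cD$.
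\end{proof}

\subsection{Proof of Proposition~\ref{prp:conductor}}
Apply Lemma~\ref{lem:sections} to the diagram $\C[V]\rightrightarrows\C[R]$. As $(S_0)_{h_0}$ is dense in $S_0$, we see that the image of $A\to\C[S_0]$ contains $h_0^M\C[S_0]$.

If $T_0$ is a point, then $S_0$ is the finite set $\phi^{-1}(T_0)$ and $h_0$ is a nonzero constant on it. So every function on this set comes from an invariant. Hence $R$ is saturated.

Given $Z$, let $T_0$ be the closure of its image in $T$. Since $\phi$ has finite fibers, $Z\cap U_I^\circ$ is an irreducible component of $U_I^\circ\cap\phi^{-1}(T_0)$. Thus $Z$ is a component of $S_0$, and the image of $A$ in $\C[Z]$ contains the nonzero ideal $h_0^M\C[Z]$. \qed

\section{Examples}\label{s:examples}

We write $E_\alpha$ for $E_{\C\alpha}$. Let $\alpha,\beta$ be isotropic vectors with $\langle\alpha|\beta\rangle\ne0$, and let $s$ be the reflection in $\alpha-\beta$. Then
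\begin{equation}\label{eq:refl}
E_\alpha E_\beta=\Gamma_sE_\beta .
\end{equation}
Indeed, both sides go from $\C\beta$ to $\C\alpha$ and are the identity on $\{\alpha,\beta\}^\perp$, which is a complement to $\C\beta$ in $\beta^\perp$.

\subsection{Root systems}\label{ss:roots}
Let $R$ be the relation on $\fh^*$ attached to $\mathfrak{gl}(m|n)$ or to a basic classical Lie superalgebra, including $\mathfrak{psl}(n|n)$. If $\alpha,\beta$ are nonorthogonal isotropic roots, one of $\alpha\pm\beta$ is a root. So (\ref{eq:sum}) and (\ref{eq:refl}) show that the components of $R$ are the $\Gamma_wE_K$, where $w\in W$ and $K$ is spanned by pairwise orthogonal isotropic roots; compare \cite[4.3]{GHS}.

The exceptional superalgebras and $\mathfrak{psl}(2|2)$ have $\dim V\le5$. In the other cases the isotropic roots have the form $\pm\epsilon_i\pm\delta_j$, and two orthogonal nonproportional ones involve different $i$ and different $j$. Hence the roots lying in a special $K$ are linearly independent up to sign, except for $\mathfrak{psl}(n|n)$ when $V_K=0$. When they are independent, the special subspaces of $K$ form a Boolean lattice, and $K$ is not exceptional. By Corollary~\ref{crl:main}, $R$ is detectable. We recover Musson's theorem.

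The same conclusion holds for the relation generated by an \emph{arbitrary} subgroup of $W$ and an \emph{arbitrary} set of isotropic roots. For it, \ref{dfn:exc}(a) is excluded as in the proof of Corollary~\ref{crl:main}, and a subspace of type~\ref{dfn:exc}(b) is also exceptional for $R$.

\subsection{Measures}
Let $V=\C^n\times\C^n$ with $q(x,y)=\sum x_iy_i$. Declare two points equivalent if they define the same measure $\sum x_i\delta_{y_i}$ on $\C$. To a partition of $\{1,\dots,n,1',\dots,n'\}$ attach the space of pairs $((x,y),(x',y'))$ such that, in each block, all the $y_i$ and $y'_j$ are equal and $\sum x_i=\sum x'_j$. These spaces are Lagrangian, and their union is $R$.

Here $W=S_n$. For $n\ge2$ the special lines orthogonal to the hyperplanes $y_1=y_2$ and $x_1=0$ are neither orthogonal nor in one $W$-orbit, so $R$ is not semiregular. For $n\ge3$ the orthogonal complement of $\{y_1=y_2=y_3\}$ is exceptional. However, the moments $\sum x_iy_i^k$, $k\ge0$, separate the classes. By Theorem~\ref{thm:main}, the maximal ideals of $A$ correspond to the measures supported on at most $n$ points.

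\subsection{Dimension six}
Let $V$ have a basis $e_1,e_2,e_3,e_1^*,e_2^*,e_3^*$, where the $e_i$ and the $e_i^*$ span isotropic subspaces and $\langle e_i|e_j^*\rangle=\delta_{ij}$. Consider the isotropic planes
$$
I_1=\Span(e_1,e_2),\quad I_2=\Span(e_1^*,e_2^*),\quad I_3=\Span(e_1+e_2^*+e_3,\ e_2-e_1^*).
$$

\begin{prp}
The relations $E_{I_1},E_{I_2},E_{I_3}$ generate a Lagrangian equivalence relation with ten components that is not saturated.
\end{prp}
\begin{proof}
The form pairs any two distinct planes $I_k$ perfectly. So a composition of the $E_{I_k}$ that starts with $I_l$ and ends with $I_m$ goes from $I_l$ to $I_m$. The vector $e_3$ is orthogonal to all three planes, so the corresponding isometry $V_{I_l}\to V_{I_m}$ sends $e_3$ to $e_3$. An isometry between nondegenerate planes is determined by the image of one nonzero isotropic vector. Hence the components are the diagonal and the nine relations $E_{I_m}E_{I_l}$. In particular $W_{I_1}$ is trivial, and the points $ce_3$, $c\in\C$, are pairwise inequivalent.

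An invariant $f$ is constant on $ce_3+I_k$ for each $k$. So its differential at $ce_3$ vanishes on $I_1+I_2+I_3$, which contains $e_3$. Thus $f$ is constant on the line $\C e_3$.
\end{proof}

\subsection{A semiregular relation}
Let $I$ be a plane spanned by $j_1,j_2,j_3$ with $j_1+j_2+j_3=0$; indices of the $j_i$ are taken modulo $3$. Let $F$ have a basis $\beta_1,\dots,\beta_4$ and the nondegenerate form $\langle\beta_a|\beta_b\rangle=1-\delta_{ab}$. Let $V$ be the orthogonal sum of the hyperbolic space $I\oplus I^*$ and $F$, so that $\dim V=8$.

The group $W=\Z/3\times S_4$ acts by isometries. The first factor permutes the $j_i$ cyclically and fixes $F$. The second permutes the $\beta_a$ and fixes $I\oplus I^*$; the transposition $(ab)$ is the reflection in $\beta_a-\beta_b$. Let $\mathcal S$ be the $W$-stable set of isotropic subspaces
$$
0,\quad J_i=\C j_i,\quad I,\quad K_{a,i}=\Span(j_i,\beta_a+j_{i+1}),\quad\Lambda_a=I+\C\beta_a ,
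$$
and let $R$ be the union of the $\Gamma_wE_K$ with $w\in W$ and $K\in\mathcal S$.

\begin{prp}
$R$ is a semiregular Lagrangian equivalence relation, and it is not saturated.
\end{prp}
\begin{proof}
\emph{$R$ is an equivalence relation.} Since $\Gamma_wE_K=E_{wK}\Gamma_w$, it suffices to check that $E_KE_{K'}\subset R$ for $K,K'\in\mathcal S$. If $K\perp K'$, then $K+K'\in\mathcal S$ and (\ref{eq:sum}) applies.

Otherwise $K=(K\cap I)+\C\beta$ and $K'=(K'\cap I)+\C\beta'$ with $\beta\in\beta_a+I$, $\beta'\in\beta_b+I$ and $a\ne b$. Put $N=(K\cap I)+(K'\cap I)$. By (\ref{eq:sum}), $E_KE_{K'}=E_NE_\beta E_{\beta'}$, and this does not change when $\beta$ and $\beta'$ are shifted by elements of $N$. We can arrange that $\beta-\beta'=\beta_a-\beta_b$. This is clear if $N=I$, while $N=J_i$ forces $K=K_{a,i}$ and $K'=K_{b,i}$. Now (\ref{eq:refl}) gives $E_KE_{K'}=\Gamma_{(ab)}E_{N+K'}$, and $N+K'\in\mathcal S$.

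\emph{$R$ is semiregular.} Its special subspaces are the elements of $\mathcal S$. The minimal ones strictly containing $0$, $I$ and $K_{a,i}$ are, respectively, the three $J_i$, the four $\Lambda_a$, and $\Lambda_a$ alone. The $\Lambda_a$ are maximal. So the reductions at $0$, $I$, $K_{a,i}$ and $\Lambda_a$ are $1$-regular.

By symmetry only $R_{J_1}$ remains. The group $\Z/3$ acts trivially on $I^\perp/I$. So the components of $R_{J_1}$ come from the $\Gamma_wE_K$ with $w\in S_4$ and $K\in\{J_1,I,K_{a,1},\Lambda_a\}$. Let $F'\subset V_{J_1}$ be the nondegenerate subspace spanned by the $\beta_a+j_2$. Its orthogonal complement $F''$ contains $j_2$, and $S_4$ acts trivially on $F''$. Thus $R_{J_1}$ is the product of two $1$-regular relations. One, on $F''$, consists of the diagonal and $E_{j_2}$. The other, on $F'$, consists of the $\Gamma_w$ and $\Gamma_wE_{\beta_a+j_2}$ with $w\in S_4$.

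\emph{$R$ is not saturated.} Let $f\in A$. Let $\xi:V\to V$ be its gradient and let $H_v$ be the derivative of $\xi$ at $v$, a self-adjoint operator. If $K$ is special, $f$ is constant along $K$ on $K^\perp$, so $\xi(K^\perp)\subset K^\perp$. Hence for $v\in K^\perp$ the operator $H_v$ preserves $K^\perp$, and therefore $K$.

Let $v\in\Lambda_1^\perp$. Since $H_v$ preserves the three lines $J_i$, it acts on $I$ by a scalar $c(v)$. Then for each $i$
$$
(H_v-c(v))\beta_1=(H_v-c(v))(\beta_1+j_{i+1})\in K_{1,i}.
$$
The three planes $K_{1,i}$ have zero intersection. Indeed, $K_{1,1}\cap K_{1,2}$ is spanned by $\beta_1+j_2-j_1$, and this vector is not in $K_{1,3}$ because $j_2-2j_1\notin\C j_3$. So $H_v$ acts by $c(v)$ on all of $\Lambda_1$.

For independent $\lambda,\mu\in\Lambda_1$ we get $(\partial_\lambda c)\mu=\partial_\lambda\partial_\mu\xi=(\partial_\mu c)\lambda$ on $\Lambda_1^\perp$. So $c$ is constant on $v+\Lambda_1$, and the vector
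$$
\eta=\xi(v')-c(v)v'
$$
does not depend on $v'\in v+\Lambda_1$. This affine space meets every $\Lambda_a^\perp$, since it lies in $I^\perp$ and $\langle\beta_1|\beta_a\rangle\ne0$ for $a\ne1$. Evaluating at a point of intersection gives $\eta\in\Lambda_a^\perp$. Hence $\eta\in(I+F)^\perp=I$.

We have shown that $\xi(v)\in\C v+I$ for all $v\in\Lambda_1^\perp$. So on the plane $V_{\Lambda_1}$ the differential of $f$ is everywhere a multiple of $dq$, and $f$ is constant on the connected conic $q=1$. But $\Lambda_1$ is maximal, so each class meets this plane in a finite set. Thus one level set contains infinitely many classes.
\end{proof}

\subsection{Infinitely many components}\label{ss:infinite}
Let $V=\C^2\times\C^2$ with $q=x_1y_1+x_2y_2$. Let the classes of $R$ be the fibers of $(y_1,y_2,q):V\to\C^3$, so that $R$ is saturated. This relation is Lagrangian: it is the union of $\{y=0\}\times\{y=0\}$ and the graphs of the isometries $(x,y)\mapsto(x+t(y_2,-y_1),y)$, $t\in\C$.

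An invariant defines a regular function on the open subset $y\ne0$ of $\C^3$, whose complement has codimension two. So $A=\C[y_1,y_2,q]$. The maximal ideal $(y_1,y_2,q-1)$ has no zero in $V$. Hence the finiteness assumption in Theorem~\ref{thm:main} cannot be removed.

\subsection{A question}
When $\Sigma$ is large, condition~3 of Theorem~\ref{thm:main} still has to be checked by exhibiting invariants; we have no criterion in terms of linear algebra alone. In particular, we do not know whether a relation with finitely many components is always detectable if it is generated by a finite group and by relations $E_\alpha$.

\end{document}
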